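\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Automorphism groups of parafermion VOAs: arbitrary level]{Automorphism groups of parafermion vertex operator algebras: arbitrary level}
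\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the full automorphism group of the simple parafermion vertex operator algebra for every simple Lie algebra and every nonzero, noncritical complex level. Away from the known levels $1$ and $2$, it is the automorphism group of the root system, with five series of exceptions and four sporadic ones. The exceptions occur at negative levels and come from conformal embeddings; their groups are determined as well.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a finite-dimensional simple Lie algebra with Cartan subalgebra $\h$, root system $\Delta$ and dual Coxeter number $h^\vee$. For $k\in\C\setminus\{0,-h^\vee\}$, the commutant of $\h$ in the simple affine vertex operator algebra $L_{\hat\g}(k,0)$ is a simple vertex operator algebra $K(\g,k)$, called the parafermion vertex operator algebra. At the two omitted levels the Heisenberg algebra degenerates or the Sugawara vector is undefined. The stabilizer of $\h$ in $\Aut(\g)$ gives a homomorphism
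$$\varphi:\Aut(\Delta)\to\Aut(K(\g,k)).$$

For positive integers $k$, the group $\Aut(K(\g,k))$ is known. The case $\g=sl_2$ goes back to \cite{DLWY}, and level $2$ in the simply laced types to \cite{LSY}. Lam, Lin and Shimakura \cite{LLS} settled the other cases. They proved that $\varphi$ is an isomorphism for integers $k\ge3$, and that it is surjective at every positive integral level except for $E_8$ at level $2$. Their proof uses the classification of simple current modules, which rests on rationality. At other levels there are structural results for $sl_2$ \cite{AW}, for $sl_2$ and $sl_3$ at level $-3/2$ \cite{AMW}, and for $sl_n$ at level $-1$ \cite{AM}. We know of no general result on automorphisms there.

In this article, we treat all levels.

\begin{theorem}[See Theorem \ref{T:main}]\label{T:intro1}
Let $\g$ be a simple Lie algebra and let $k\in\C\setminus\{0,1,2,-h^\vee\}$. Then $\varphi$ is an isomorphism, except in the following cases, where $\Aut(K(\g,k))$ is the larger group shown.
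$$\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|c|l|l}
&\g&k&\Aut(K(\g,k))&\text{origin}\\\hline
(1)&A_n\ (n\ge3)&-(n+2)/2&\Aut(\Delta_{A_{n+1}})&A_n\subset A_{n+1}\\
(2)&D_5&-3&\Aut(\Delta_{E_6})&D_5\subset E_6\\
(3)&E_6&-4&\Aut(\Delta_{E_7})&E_6\subset E_7\\
(4)&A_n\ (n\ge2)&-1&\Z_2\wr\Sym_{n+1}&A_n\subset C_{n+1}\\
(5)&A_n\ (n\ge4)&-2&\Z_2\wr\Sym_{n+1}&A_n\subset D_{n+1}\\
(6)&B_4&-5/2&\Aut(\Delta_{D_4})&D_4\subset B_4\\
(7)&B_n\ (n\ge3)&1-n&\Z_2\times\Aut(\Delta)&B_n\subset D_{n+1}\\
(8)&C_n\ (n\ge2)&-1&\Z_2^{n-1}\rtimes\Aut(\Delta)&C_n\subset A_{2n-1}\\
(9)&F_4&-3&\Z_2^2\rtimes\Aut(\Delta)&F_4\subset E_6
\end{array}$$
\end{theorem}

Together with \cite{LLS,LSY} for $k=1,2$, this determines $\Aut(K(\g,k))$ whenever $K(\g,k)$ is defined. Among the admissible levels, $\varphi$ fails to be surjective exactly for $E_8$ at level $2$ and $B_4$ at level $-5/2$.

Our strategy is to work inside $K(\g,k)$ and to use no classification of modules. Each root $\alpha$ gives vectors $q_\alpha$ and $w_\alpha$ of weights $2$ and $3$. The key step is to recover the long roots from the Griess algebra $K(\g,k)_2$.

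\begin{theorem}[See Theorem \ref{T:key}]\label{T:intro2}
Let $k\ne0,1,2,-h^\vee$ and assume that $(\g,k)$ is not in rows {\rm(1)--(3)} or {\rm(6)}. For every $\sigma\in\Aut(K(\g,k))$ there is $g\in\Aut(\Delta)$ such that $\sigma(q_\alpha)=q_{g\alpha}$ for all long roots $\alpha$.
\end{theorem}

For a long root $\alpha$, the reflection $s_\alpha$ on the Griess algebra can be written in terms of $q_\alpha$. This forces the suitably normalized inner product of $\sigma(q_\alpha)$ with any other long $q_\beta$ to be $0$ or $1$. The long roots giving $0$ form a subsystem whose size determines $k$, and one further equation leaves a short list. Next we show that an automorphism fixing the $q_\alpha$ acts on the $w_\alpha$ as an element of $\Aut(\Delta)$ does, apart from the exceptions. Finally, we prove generation theorems valid at all levels by means of correlation functions.

Several ingredients are due to others. For simply laced $\g$, the Griess algebra is a quotient of a Matsuo algebra \cite{Ma}, and its reflections are Miyamoto involutions \cite{Mi}. Lemma \ref{L:axes} adapts the two-generator argument of Hall, Rehren and Shpectorov \cite{HRS}. Generators at positive integral levels were found in \cite{DLWY,DW}, and Lemma \ref{L:sl2} also follows from \cite{AW}. Weights $2$ and $3$ had been used for $sl_3$ at positive integral levels; see the introduction of \cite{LLS}. The decompositions behind the exceptions are taken from \cite{AKMPP,AP1,AP2,AP3}.

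Section 2 fixes conventions and constructs the exceptional symmetries. Section 3 deals with generators. Section 4 studies the Griess algebra and proves Theorem \ref{T:intro2}, and Section 5 studies the weight $3$ subspace. Theorem \ref{T:intro1} is proved in Section 6.

\begin{center}
{\bf Notations}\\[4pt]
\begin{small}
\begin{tabular}{ll}
$\ip{\cdot}{\cdot}$& the invariant form on $\g$ for which long roots have norm $2$.\\
$r$, $Q$, $W$& the lacing number, the root lattice and the Weyl group.\\
$\Delta_L,Q_L,W_L,\g_L$& the long roots, and their lattice, Weyl group and Lie algebra.\\
$h_L$& the Coxeter number of an irreducible component of $\Delta_L$.\\
$\cV$, $V$& the universal and the simple affine vertex operator algebra.\\
$N$, $K$& the commutants of $\h$ in $\cV$ and in $V$; thus $K=K(\g,k)$.\\
$\cA$, $a$& the Griess algebra $K_2$, and the number $2(k+2)$.\\
$G$, $H$& the group $\Aut(K)$, and its subgroup fixing $\cA$ pointwise.\\
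$z_{ij}$& the difference $z_i-z_j$.
\end{tabular}
\end{small}
\end{center}

\section{Preliminaries}

Except in Section \ref{S:A1} and Corollary \ref{C:adm}, we assume $k\ne0,1,2,-h^\vee$.

\subsection{Root systems}
We use the standard coordinates $e_i$, with $n\ge3$ in type $B_n$ and $n\ge2$ in type $C_n$. Then $\Aut(\Delta)=\Aut(\Delta_L)$ except in type $B_4$. If $\alpha$ is long and $\beta\ne\pm\alpha$, then $\ip\alpha\beta\in\{0,\pm1\}$. We write $\alpha^\perp$ for the set of roots orthogonal to $\alpha$.

Choose root vectors with $\ip{E_\alpha}{E_{-\alpha}}=1$, so that $[E_\alpha,E_{-\alpha}]=\alpha$, and write $[E_\alpha,E_\beta]=N_{\alpha,\beta}E_{\alpha+\beta}$. Put $n_{\alpha,\beta}=-N_{\alpha,\beta}N_{-\alpha,-\beta}$ if $\alpha+\beta\in\Delta$, and $n_{\alpha,\beta}=0$ otherwise. A \emph{triple} consists of three roots $\alpha,\beta,\gamma$ with sum $0$. The number $N_{\alpha,\beta}$ is alternating in the members of a triple. The number $n_{\alpha,\beta}$ is $1$ if the triple contains a long root; otherwise it is $1/2$ for $r=2$ and $4/3$ for $r=3$. A pair $\alpha,\beta$ in a triple is \emph{good} if $\alpha-\beta\notin\Delta$; then $n_{\alpha,\beta}=-\ip\alpha\beta$. A pair containing a long root is good, and so is a pair in a triple of short roots when $r=2$.

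\subsection{Parafermion vertex operator algebras}
We refer to \cite{LL} for generalities. Let $V(\lambda)$ be the subspace of $\h$-charge $\lambda$. As $V$ is simple, $V(\lambda)$ is a nonzero irreducible $V(0)$-module for each $\lambda\in Q$. We have $V(0)=M_\h(k,0)\otimes K$, where $M_\h(k,0)$ is the Heisenberg algebra. Automorphisms of $K$ are extended to $V(0)$ by the identity on the first factor. Let $\pi:V(0)\to K$ be the projection along $\sum_{m>0}\h(-m)V(0)$. The same notation applies to $\cV$ and $N$. The invariant bilinear form with $(\one,\one)=1$ is nondegenerate on $V$ and on $K$, it is preserved by $G$, and $K$ is the quotient of $N$ by its radical.

For $\alpha\in\Delta$, define
$$\Psi_\alpha(z_1,z_2)=z_{12}^2E_\alpha(z_1)E_{-\alpha}(z_2)=\sum_{m\ge0}z_{12}^m\,Y(u_m^\alpha,z_2),\qquad u_m^\alpha=E_\alpha(1-m)E_{-\alpha}(-1)\one .$$
Thus $u_0^\alpha=k\one$ and $u_1^\alpha=\alpha(-1)\one$. Set
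$$q_\alpha=\pi u_2^\alpha=q_{-\alpha},\qquad w_\alpha=\pi u_3^\alpha-\tfrac12L(-1)q_\alpha=-w_{-\alpha}.$$
These vectors are quasi-primary, and $\varphi(g)$ maps them to $q_{g\alpha}$ and $w_{g\alpha}$. We put $\theta=\varphi(-1)$. The subalgebra generated by $N_2$ is fixed by $\theta$, so it is orthogonal to every $w_\alpha$. The vector $q_\alpha$ is $k+|\alpha|^2$ times the parafermion conformal vector of the copy of $sl_2$ attached to $\alpha$, whose level is $2k/|\alpha|^2$. The conformal vector of $K$ is $\omega=(k+h^\vee)^{-1}\sum_{\alpha>0}q_\alpha$.

For $x$ of weight $2$, write $o(x)=x_{(1)}$. Since $K_1=0$, the product $xy=o(x)y$ on $\cA=K_2$ is commutative, the form is associative, and $o(x)$ is self-adjoint on $K$. The $q_\alpha$ with $\alpha>0$ form a basis of $N_2$, and the affine commutation relations give
\begin{equation}\label{E:prod}
q_\alpha^2=2(k+|\alpha|^2)q_\alpha,\qquad q_\alpha q_\beta=\sum_\pm n_{\alpha,\pm\beta}\,(q_\alpha+q_\beta-q_{\alpha\pm\beta})\quad(\beta\ne\pm\alpha),
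\end{equation}
and $(\omega,q_\beta)=k-|\beta|^2/2$. Put $\phi=\frac2{k-1}(\cdot,\cdot)$. For a long root $\alpha$, they also give
\begin{equation}\label{E:form}
\phi(q_\alpha,q_\alpha)=a,\qquad \phi(q_\alpha,q_\beta)=\ip\alpha\beta^2\quad(\beta\ne\pm\alpha).
\end{equation}
Hence the reflection in a long root acts on $\cA$ by
\begin{equation}\label{E:refl}
s_\alpha x=x-q_\alpha x+\phi(q_\alpha,x)q_\alpha .
\end{equation}

Let $\mathfrak l\supset\h$ be a reductive subalgebra of $\g$. By the PBW theorem, $\cV$ has a filtration whose quotients are the Weyl modules for $\hat{\mathfrak l}$ induced from the homogeneous components of $S(\mathfrak l^\perp\otimes t^{-1}\C[t^{-1}])$. Take $\mathfrak l=\h+\C E_\beta+\C E_{-\beta}$, and consider Heisenberg highest weight vectors of charge $\lambda$ lying at depth $m$ over a top space of spin $j$. By the Sugawara formula, $o(q_\beta)$ acts on them by
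\begin{equation}\label{E:spec}
\frac{|\beta|^2}{2}j(j+1)+(k+|\beta|^2)\Bigl(m-\frac{\ip\beta\lambda^2}{2k|\beta|^2}\Bigr).
\end{equation}

\subsection{Conformal embeddings}

\begin{proposition}\label{P:iso}
In rows {\rm(1)--(6)}, $K(\g,k)$ is isomorphic to
$$K(A_{n+1},k),\quad K(E_6,k),\quad K(E_7,k),\quad K(C_{n+1},-\tfrac12),\quad K(D_{n+1},k),\quad K(D_4,k),$$
respectively. None of these six pairs occurs in the table.
\end{proposition}
\begin{proof}
In rows (1), (2), (3) and (5), write the larger algebra as $\mathfrak p^-\oplus(\g\oplus\C z)\oplus\mathfrak p^+$. The Levi subalgebra is conformally embedded at level $k$ \cite[Section 3]{AKMPP}. By \cite[Theorem 2.4 and Remark 2.1]{AKMPP}, the kernel of $z(0)$ in the larger simple affine algebra is $L_{\hat\g}(k,0)\otimes M_{\C z}(k,0)$, provided that no nontrivial constituent of $\mathfrak p^+\otimes\mathfrak p^-$ has integral conformal weight. In the four rows these weights are
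$$\tfrac{2(n+1)}n;\qquad \tfrac85,\ \tfrac{12}5;\qquad \tfrac32,\ \tfrac94;\qquad \tfrac{n+1}{n-1},\ \tfrac{2n}{n-1}.$$
None is an integer, and we take commutants of the Cartan subalgebra. In row (4), the algebra $L_{\hat C_{n+1}}(-\frac12,0)$ is the even part of the Weyl vertex algebra of rank $n+1$. Its charge zero part is the simple affine algebra of $gl_{n+1}$ at level $-1$ \cite{AP3}. In row (6), $L_{\hat D_4}(-\frac52,0)$ is the fixed subalgebra of an involution of $L_{\hat B_4}(-\frac52,0)$ lying in the maximal torus \cite{AP2}, so it contains $V(0)$.
\end{proof}

\begin{proposition}\label{P:fold}
In rows {\rm(7), (8), (9)}, $G$ has a subgroup $F$ isomorphic to $\Z_2$, $\Z_2^{n-1}$, $\Z_2^2$, respectively. It is normalized by $\im\varphi$ and fixes $q_\alpha$ and $w_\alpha$ for all long $\alpha$.
\end{proposition}
\begin{proof}
Let $\g'$ be the larger algebra in the table, and let $\tau$ be its diagram involution with fixed subalgebra $\g$. Put $V'=L_{\hat\g'}(k,0)$. Then $V=(V')^\tau$ by \cite{AP1,AP2}. (For $C_2\subset A_3$ one may use \cite[Theorem 3]{AP2}, the relevant conformal weights being $3/2$ and $5/2$.) Let $Q^-$ be the sublattice of the root lattice of $\g'$ on which $\tau=-1$. It has rank $1$, $n-1$, $2$, respectively, and
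$$V(0)=\Bigl(\bigoplus_{\lambda\in Q^-}V'(\lambda)\Bigr)^\tau .$$
A character $\chi\in F=\operatorname{Hom}(Q^-,\{\pm1\})$ acts on $V'(\lambda)$ by $\chi(\lambda)$ and commutes with $\tau$. Since every $V'(\lambda)$ is nonzero, $F$ acts faithfully on $V(0)$. It fixes $\h$, so it acts faithfully on $K$. A long root vector of $\g$ is a root vector of $\g'$, so $F$ fixes $u_m^\alpha$ for long $\alpha$. Finally, elements of $W=\Aut(\Delta)$ lift to automorphisms of $\g'$ that commute with $\tau$ and preserve its Cartan subalgebra. They normalize $F$.
\end{proof}

\section{Generators}

\subsection{Correlation functions}
Let $\ell$ be a linear functional on a homogeneous subspace of $\cV(0)$, extended by zero. We write $\ell(b^1(z_1)\cdots b^s(z_s))$ for the rational function obtained by applying the fields to $\one$. Suppose that $\ell$ vanishes on a subalgebra $U$, and that the fields can be divided into two groups whose operator product expansions have all coefficients in $U$. Then this function is zero. We say that $U$ contains $\Psi_\alpha$ if it contains every $u_m^\alpha$.

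\begin{lemma}\label{L:res}
Let $U\subset\cV(0)$ be a graded subalgebra containing $\h$. Here $\g$ may be semisimple.
\begin{enumerate}[{\rm(1)}]
\item If $U$ contains $\Psi_\alpha$ and $\Psi_\beta$, and $\alpha+\beta\in\Delta$, then $U$ contains $\Psi_{\alpha+\beta}$.
\item If $U$ contains every $\Psi_\alpha$, then $U=\cV(0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell$ vanish on $U$. For (1), take the residues of $\ell(E_\alpha(z_1)E_{-\alpha}(z_2)E_\beta(z_3)E_{-\beta}(z_4))=0$ at $z_1=z_3$ and $z_2=z_4$.

For (2), we show by induction on $s$ that all functions of $s$ currents with total charge $0$ vanish. This is clear if the currents include an element of $\h$ or two opposite root vectors. Otherwise they are $E_{\beta_1},\dots,E_{\beta_s}$ with, say, $\beta_1+\beta_2\in\Delta$. By induction,
$$\ell\bigl(E_{\beta_1}(z_1)E_{-\beta_1}(z)\,E_{\beta_1+\beta_2}(z_2)E_{\beta_3}(z_3)\cdots E_{\beta_s}(z_s)\bigr)=0,$$
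and we take the residue at $z=z_2$.
\end{proof}

For $n\ge3$, let $U_{<n}\subset\cV(0)$ be the subalgebra generated by $\h$ and all $u_m^\alpha$ with $m<n$.

\begin{definition}
A \emph{test functional} of weight $n$ is a linear functional $\ell$ on $\cV(0)_n$ which vanishes on $U_{<n}$ and on the images of $L(-1)$ and of $\h(-m)$, $m>0$. We put $c_\alpha=\ell(u_n^\alpha)$ and $b_{\alpha\beta}=\ell(o(q_\beta)u_n^\alpha)$.
\end{definition}

The operators $L(1)$ and $\h(m)$, $m>0$, preserve $U_{<n}$ and map $u_n^\alpha$ into it. So the class of $u_n^\alpha$ in $\cV(0)/U_{<n}$ is a quasi-primary Heisenberg highest weight vector. Consequently, \emph{a linear combination of the $u_n^\alpha$ lies in $U_{<n}$ if all test functionals vanish on it.}

Put $x=z_{12}$, $y=z_{34}$, $t=z_{24}$ and $\Phi=\ell(\Psi_\alpha(z_1,z_2)\Psi_\beta(z_3,z_4))$. This is a homogeneous rational function of degree $n$ in $x,y,t$. The coefficient of $x^iy^j$ in its Taylor series is $\ell(Y(u_i^\alpha,z_2)Y(u_j^\beta,z_4))$. Hence the series lies in the ideal $(x^n,y^n)$, and its coefficient of $x^ny^2$ is $b_{\alpha\beta}t^{-2}$. From $u_0^\beta=k\one$ and $u_1^\beta=\beta(-1)\one$ we get
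\begin{equation}\label{E:mody}
\Phi\equiv c_\alpha x^n\Bigl(k+\ip\alpha\beta\frac{xy}{z_{14}z_{24}}\Bigr)\pmod{y^2}.
\end{equation}

For a triple $\alpha,\beta,\gamma$, define the polynomial
$$P=z_{12}z_{13}z_{23}\,\ell(E_\alpha(z_1)E_\beta(z_2)E_\gamma(z_3))/N_{\alpha,\beta}.$$
It is unchanged when the roots and the variables are permuted simultaneously. We regard it as a form $P(x,y)$ in $x=z_{13}$ and $y=z_{23}$. The residue at $z_1=z_2$ gives $P(x,x)=c_\gamma(-x)^n$.

\begin{lemma}\label{L:good}
If the pair $\alpha,\beta$ is good, then
$$P(x,y)=c_\alpha x^n+c_\beta y^n+(b_{\alpha\beta}x^{n-1}y+b_{\beta\alpha}xy^{n-1})/\ip\alpha\beta .$$
\end{lemma}
\begin{proof}
Use the four variables of $\Phi$. As $\alpha-\beta\notin\Delta$, the function $z_{13}z_{24}\Phi$ is a polynomial of degree $n+2$. It equals $x^nR_1+y^nR_2$ with quadratic forms $R_i$. By \eqref{E:mody} and symmetry,
$$R_1=c_\alpha(kz_{13}z_{24}+\ip\alpha\beta xy)+b_{\alpha\beta}y^2,\qquad R_2=c_\beta(kz_{13}z_{24}+\ip\alpha\beta xy)+b_{\beta\alpha}x^2 .$$
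On the other hand, the residue at $z_2=z_4$ shows that at $t=0$ this polynomial is $N_{\alpha,\beta}N_{-\alpha,-\beta}\,xyP(x,y)=\ip\alpha\beta\,xyP(x,y)$.
\end{proof}

\subsection{Type $A_1$}\label{S:A1}
In this subsection $\g=sl_2$, the level is any $\kappa\ne0$, and we drop the index $\alpha$. The operators $L(0)$ and $L(\pm1)$ exist also for $\kappa=-2$. By the PBW theorem, the quasi-primary subspaces of $N_2,N_3,N_4,N_5$ have dimensions $1,1,2,2$. Modulo derivatives, $N_4$ has the basis $q_{(-1)}q,\ \pi u_4$, and $N_5$ has the basis $q_{(-1)}w,\ \pi u_5$.

\begin{lemma}[cf.\ \cite{DLWY,AW}]\label{L:sl2}
For $n\ge4$ we have $u_n\in U_{<n}$, unless $(n,\kappa)=(4,-3/2)$ or $(5,-4/3)$.
\end{lemma}
\begin{proof}
Let $\ell$ be a test functional and put $c=\ell(u_n)$. We may assume $\ell\circ\theta=(-1)^n\ell$. Take $\beta=\alpha$ in $\Phi$ and put
$$s=x+y=z_{14}+z_{32},\qquad A=xy,\qquad B=z_{14}z_{32},\qquad p_n=x^n+y^n .$$
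Then $R=B^2\Phi$ is a polynomial of degree $n+4$. It is invariant under $z_1\leftrightarrow z_3$, under $z_2\leftrightarrow z_4$ and, by parity, under $(z_1,z_2,z_3,z_4)\mapsto-(z_2,z_1,z_4,z_3)$. So it is a polynomial in $s,A,B$, symmetric in $A$ and $B$. Since $R\in(x^n,y^n)$, it has degree at most $2$ in $B$, and hence in $A$. By \eqref{E:mody},
$$R=\kappa c\,p_nB^2+(\mu A^2p_{n-2}-2cAp_n)B+R_0(s,A)$$
for some constant $\mu$. Now $p_n=s^n-ns^{n-2}A+\frac{n(n-3)}2s^{n-4}A^2-\cdots$ has degree $\lfloor n/2\rfloor$ in $A$. Thus $c=0$ if $n\ge6$. For $n=4,5$, comparing the coefficients of $AB^2$ and $A^2B$ gives $\mu=-n(\kappa+2)c$. The vanishing of the coefficient of $A^3B$ then gives $((n-2)\kappa+n-1)c=0$.
\end{proof}

For $r=1,2,3$, put $E^r=E_\alpha(-1)^r\one$ and $F^r=E_{-\alpha}(-1)^r\one$. Let $X_n^r$ be the quasi-primary component of the coefficient of $z^n$ in $\pi(z^{2r}Y(E^r,z)F^r)$. Thus $X_3^1=w$.

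\begin{lemma}\label{L:data}
\begin{enumerate}[{\rm(1)}]
\item Up to sign, $(w,w)=(\kappa-1)(\kappa-2)(3\kappa+4)/(3\kappa)$, $X_3^2=4(\kappa-4)w$ and $X_3^3=18(\kappa-3)(\kappa-6)w$.
\item For $\kappa=-4/3$, we have $(X_5^1,X_5^r)\ne0$.
\item For $\kappa=-2$, we have $(w_{(1)}w,w_{(1)}w)\ne0$.
\item For $\kappa=-3/2$, let $U\subset N$ be generated by $q$ and $w$, and let $X$ be the component of $\pi u_4$ orthogonal to $U_4$. Then $(X,X_4^r)\ne0$, and $X_{(3)}X\equiv-3X\pmod{U_4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use parafermion four-point functions, as in \cite{ZF}. The vacuum correlation function of $\Psi(z_1,z_2)$ with $z_{34}^{2r}E^r(z_3)F^r(z_4)$ is a function of $\xi=A/B$ whose only singularity is a double pole at infinity. The operator product expansions at $z_1=z_2$ and $z_1=z_4$ show that it is
$$t_r\bigl(\kappa-2r\xi+r(\kappa-r+1)\xi^2\bigr),\qquad t_r=r!\,\kappa(\kappa-1)\cdots(\kappa-r+1).$$
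Its Heisenberg factor is $(1-\xi)^\eta$ with $\eta=2r/\kappa$. Dividing by this factor and expanding in M\"obius blocks, we get
\begin{equation}\label{E:blocks}
\Bigl(1-\eta\xi+\frac{r(\kappa-r+1)}\kappa\xi^2\Bigr)(1-\xi)^{-\eta}=\sum_{n\ge0}g_n^r\,\xi^n\,{}_2F_1(n,n;2n;\xi),
\end{equation}
where $\kappa t_rg_n^r=\pm(X_n^1,X_n^r)$. With $\rho_r=r-r^2/\kappa$, we find
$$g_1^r=0,\qquad g_2^r=\rho_r(1+2/\kappa),\qquad g_3^r=\rho_r(\eta-1)(3\kappa+4)/(3\kappa).$$
This proves (1) for generic $\kappa$, and hence for all $\kappa$.

(2) Here $g_3^r=0$. Put $1-\xi=e^{-\tau}$. The $n$-th block has parity $(-1)^n$ in $\tau$ and begins with $\tau^n$. The left side of \eqref{E:blocks} is $\sum_{i=0}^2C_ie^{(\eta-i)\tau}$ with $\eta<0$. If $g_5^r=0$, then $\sum_iC_i(\eta-i)^m=0$ for $m=1,3,5$. By the Vandermonde determinant all $C_i$ vanish, which is false.

(3) For $r=1$, the left side of \eqref{E:blocks} is $1-\xi^3$. So $q$ lies in the radical and $g_4^1=3/2$. Modulo the radical, the quasi-primary space of weight $4$ is therefore a nondegenerate line, and it contains $w_{(1)}w$. If this vector were zero, then $w_{(j)}w=0$ for $0\le j\le4$. The subalgebra generated by $w$ would not contain that line, contrary to Lemma \ref{L:sl2}.

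(4) Here $U$ is the $W_3$-algebra of central charge $-10$ \cite{AMW}, and $U_4$ is nondegenerate of dimension $3$. The Virasoro vacuum block \cite{BPZ} for external weights $\rho_1=5/3$ and $\rho$ has
$$g_2=-\rho/3,\qquad g_4=(5\rho^2+\rho)/45 .$$
For $r=1,2,3$ we have $\rho_r=\frac53,\frac{14}3,9$, and \eqref{E:blocks} gives $g_4^r=\frac{118}{81},\frac{4172}{405},\frac{186}5$. These exceed the Virasoro values by $\frac{10}9,\frac{70}9,28$. So $(X,X_4^r)\ne0$.

Now $\ell=(X,\pi(\cdot))/(X,X)$ is a test functional with $c=1$. The proof of Lemma \ref{L:sl2} gives
$$\Phi=\kappa p_4-2(A^2p_2+Ap_4)/B+\kappa s^4A^2/B^2,\qquad B=(t+x)(y-t).$$
The coefficient of $x^4y^4$ is $(4+6\kappa)t^{-4}$, so $\ell((u_4)_{(3)}u_4)=-5$. Write $\pi u_4=X+u'$. By the Virasoro block with $\rho=4$, we have $\ell(u'_{(3)}X)=\kappa(\frac9{10}g_2+g_4)=-1$, and $\ell(X_{(3)}u')$ is the same by skew-symmetry. Hence $\ell(X_{(3)}X)=-3$.
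\end{proof}

\subsection{Higher rank}

\begin{proposition}\label{P:genADE}
Let $\g$ be simply laced of rank at least $2$.
\begin{enumerate}[{\rm(1)}]
\item If $(\g,k)\ne(A_2,-3/2)$, then $N$ is generated by the $q_\alpha$ and the $w_\alpha$.
\item If $(\g,k)=(A_2,-3/2)$, then $N$ is generated by these and the $\pi u_4^\alpha$. Moreover, $\cV(0)_4$ is spanned by $(U_{<4})_4$ and the $u_4^\alpha$, and $u_4^\alpha+u_4^\beta+u_4^\gamma\in U_{<4}$ for a triple $\alpha,\beta,\gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemmas \ref{L:res} and \ref{L:sl2}, it suffices to examine test functionals of weights $4$ and $5$. All pairs in a triple are good. Lemma \ref{L:good}, applied to the pair $\alpha,\gamma$, gives $\partial_x^2(\partial_x+\partial_y)^2P=0$. Insert the formula for $P$ given by the pair $\alpha,\beta$. For $n=5$ we obtain $(120c_\alpha-48b_{\alpha\beta})x-24b_{\alpha\beta}y=0$, so $c_\alpha=0$.

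For $n=4$ we obtain $b_{\alpha\beta}=2c_\alpha$. The value of $P(x,x)$ then gives $c_\alpha+c_\beta+c_\gamma=0$, so $u=u_4^\alpha+u_4^\beta+u_4^\gamma\in U_{<4}$. If the rank is at least $3$, choose the triple through $\alpha$ and a root $\delta\in\alpha^\perp$ with $\ip\beta\delta\ne0$. Then $0=\ell(o(q_\delta)u)=2(c_\beta+c_\gamma)=-2c_\alpha$.

In type $A_2$ we have $\cV(0)_3\subset U_{<4}$, so every functional of weight $4$ vanishing on $U_{<4}$ is a test functional. If all $c_\alpha$ vanish, then so do the polynomials $P$. A neutral product of four root vectors consists of two opposite pairs, so the functional is zero.
\end{proof}

\begin{proposition}\label{P:ext}
Let $\g$ be non simply laced, and let $\sigma\in G$ fix $u_m^\alpha$ for all $m$ and all long $\alpha$.
\begin{enumerate}[{\rm(1)}]
\item $\sigma$ extends to an automorphism $\hat\sigma$ of $\bigoplus_{\lambda\in Q_L}V(\lambda)$ which fixes $\g_L$.
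\item If $\sigma\in H$, then $\sigma=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma \ref{L:res}, $\sigma$ fixes the charge $0$ part of the subalgebra generated by $\g_L$. Consider a vacuum correlation function of weight vectors of $\g_L$ and elements $v^j\in V(0)$. Expanding the currents around one point, we see that it is unchanged when each $v^j$ is replaced by $\sigma v^j$. The algebra in (1) is generated by $\g_L$ and $V(0)$, and its form is nondegenerate. So $\hat\sigma$ is well defined.

(2) Let $\beta$ be short. We claim that $\hat\sigma$ fixes $E_\beta(-1)^r\one$. If $r=2$, write $2\beta=\alpha+\alpha'$ with long roots; the vector is a nonzero multiple of $E_\alpha(0)E_{\alpha'}(0)u_2^\beta$. If $r=3$, let $\beta,\beta_2,\beta_3$ be a triple of short roots. The vectors $v_i=E_\beta(-1)E_{-\beta_i}(-1)\one$ are multiples of $E_{\beta-\beta_i}(0)u_2^{\beta_i}$, so they are fixed. Now $(v_2)_{(0)}v_3$ is a nonzero multiple of $E_\beta(-1)^3\one$, plus multiples of $E_{\beta-\beta_2}(-1)v_3$ and $E_{\beta-\beta_3}(-1)v_2$, plus a vector generated by $\g_L$. This proves the claim.

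Apply Section \ref{S:A1} to $\beta$, with $\kappa=rk$. All $X_n^r$ are fixed. Since $k\ne1,2$, Lemma \ref{L:data} (1) shows that $w_\beta$ is fixed. If $\kappa=-3/2$, then $X_4^r$ and $U_4$ span the weight $4$ space. If $\kappa=-4/3$, then $w$ lies in the radical of the form for $sl_2$ and $X_5^r$ does not. So $X_5^r$, $q_{(-1)}w$ and the derivatives span the weight $5$ space. By Lemma \ref{L:sl2}, every $u_n^\beta$ is fixed in all cases, and Lemma \ref{L:res} applies.
\end{proof}

\section{Automorphisms of the Griess algebra}

The aim of this section is the following theorem, which is trivial in rank $1$.

\begin{theorem}\label{T:key}
Assume that $(\g,k)$ is not in rows {\rm(1)--(3)} or {\rm(6)}. For every $\sigma\in G$ there is $g\in\Aut(\Delta)$ with $\sigma q_\alpha=q_{g\alpha}$ for all long $\alpha$.
\end{theorem}

\subsection{Axes}
Call $e\in\cA$ an \emph{axis} if $e^2=ae$, $\phi(e,e)=a$, and
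$$s_e:x\mapsto x-ex+\phi(e,x)e$$
is an involutive automorphism of $\cA$ preserving $\phi$. By \eqref{E:refl}, $\sigma q_\alpha$ is an axis for all $\sigma\in G$ and all long $\alpha$.

\begin{lemma}\label{L:axes}
For distinct axes $e,f$, either $\phi(e,f)=0$ and $ef=0$, or $\phi(e,f)=1$ and $s_ef=s_fe$.
\end{lemma}
\begin{proof}
Put $c=\phi(e,f)$, $f'=s_ef$ and $e'=s_fe$. Then $f'-e'=(1-c)(f-e)$ and $f'+e'=(1+c)(e+f)-2ef$. From $s_e^2=1$ we get $e(ef)=2ef+(a-2)ce$, and likewise with $e$ and $f$ exchanged. Hence the equation $(f'+e')(f'-e')=a(f'-e')$ becomes
$$(4-a)\,c\,(1-c)(f-e)=0 .$$
As $k\ne0$, we have $a\ne4$, so $c\in\{0,1\}$. If $c=1$, then $f'=e'$. If $c=0$, put $z=ef$. Then $s_ez=-z$, and $f'^2=af'$ gives $z^2=(4-a)z$. Applying $s_e$ shows $z=0$.
\end{proof}

\subsection{Types $A$, $D$ and $E$}

\begin{proposition}\label{P:ADE}
Let $\g$ be simply laced of rank at least $2$. Let $e$ be an axis with $\phi(e,\omega)=2$ which is not one of the $q_\alpha$. Then $(\g,k)$ is in row {\rm(1), (2)} or {\rm(3)}. The roots $\alpha$ with $\phi(e,q_\alpha)=0$ form a subsystem of type $A_{n-1}$, $A_4$ or $D_5$, respectively.
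\end{proposition}
\begin{proof}
Let $\Delta_0$ be this set of roots and let $S$ be the set of the other positive roots. By Lemma \ref{L:axes}, $eq_\alpha=0$ and $s_\alpha e=e$ for $\alpha\in\Delta_0$. For $\alpha\in S$, we have $\phi(e,q_\alpha)=1$ and $s_\alpha e=s_eq_\alpha$. So $\Delta_0$ is a subsystem. It determines $e$, because $\phi$ is nondegenerate, and $\phi(e,\omega)=2$ says that
\begin{equation}\label{E:S}
|S|=2(k+h^\vee).
\end{equation}
By \eqref{E:form}, $e$ would equal $q_\alpha$ if $k=-2$ and $\Delta_0=\{\pm\alpha\}\cup\alpha^\perp$, or if $k=-3/2$ and $\Delta_0=\alpha^\perp$. So these cases do not occur.

Suppose that the components $\Delta_i$ of $\Delta_0$ have Coxeter numbers $h_i\ne-k$, and that each root of $S$ is non-orthogonal to exactly $m_i$ positive roots of $\Delta_i$. Put $\omega_0=\sum_i(k+h_i)^{-1}\sum_{\alpha\in\Delta_i^+}q_\alpha$. Pairing with the $q_\beta$ shows that $\omega-\omega_0=(2-\sum_im_i/(k+h_i))e$. Multiplying by $e$, we obtain
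\begin{equation}\label{E:f}
f:=(k+2)\Bigl(2-\sum_i\frac{m_i}{k+h_i}\Bigr)=1 .
\end{equation}

First assume that every triple meets $\Delta_0$. Then $\Delta_0$ consists of the roots that are even on some coweight. Let $\Delta=D_n$ and $\Delta_0=D_pD_q$ with $p+q=n$. Sign changes preserve $\Delta_0$, so they fix $e$. Thus $s_{e_1+e_n}e=s_{e_1-e_n}e$ with both roots in $S$, whence $q_{e_1+e_n}=q_{e_1-e_n}$ and $k=-2$. By \eqref{E:S}, $p=2$ or $q=2$, which was excluded. The subsystems $A_1A_5\subset E_6$, $A_1D_6\subset E_7$, $A_1E_7\subset E_8$, and $A_{p-1}A_{q-1}\subset A_{p+q-1}$ with $p=2$ or $q=2$, give $k=-2$ and are excluded in the same way. The subsystem $D_8\subset E_8$ gives $k=2$. In the remaining cases, \eqref{E:S} and \eqref{E:f} give the following values.
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c}
\Delta_0\subset\Delta&k&m_i&f-1\\\hline
A_{p-1}A_{q-1}\subset A_{p+q-1}&\frac{pq}2-p-q&p-1,\ q-1&\frac{2k(p-1)(q-1)}{pq}\\
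A_{n-1}\subset D_n&\frac{(n-1)(n-8)}4&2n-4&\frac{(n-2)(n-3)(n-5)(n-8)}{2(n^2-5n+8)}\\
D_5\subset E_6&-4&10&0\\
E_6\subset E_7&-9/2&16&-2/3\\
A_7\subset E_7&-1/2&16&-6/5
\end{array}$$
Since $k\ne0$, only rows (1)--(3) satisfy $f=1$.

Now assume that a triple $\alpha,\beta,\gamma$ avoids $\Delta_0$, and let $W'\cong\Sym_3$ be its Weyl group. Every $q_\delta$ is fixed by a reflection in $W'$, so $\sum_{g\in W'}\det(g)\,ge=0$. We have $\phi(e,s_\alpha e)=\phi(e,s_eq_\alpha)=1$ and $\phi(e,s_\alpha s_\beta e)=\phi(s_eq_\alpha,s_eq_\beta)=1$. Pairing the sum with $e$ gives $a+2-3=0$. Thus $k=-3/2$ and $|S|=2h^\vee-3$.

In types $E_6,E_7,E_8$, the subsystem $\Delta_0$ then has $15,30,63$ positive roots. So it is $A_5,D_6,E_7$, and has the form $\delta^\perp$. In type $A_{n-1}$, it corresponds to a partition of $n$ with at least three parts, and $|S|=2n-3$ forces $(1,1,n-2)$. Again $\Delta_0=\delta^\perp$. In type $D_n$, it divides the coordinates into blocks of type $A$ or $D$, and $|S|=4n-7$. Three blocks would give $|S|\ge4n-6$. So there are two blocks, one of type $A_{p-1}$ with $p\ge2$, and $|S|\ge2p(n-p)+\binom p2$. This bound is concave in $p$. It allows only $A_1D_{n-2}=\delta^\perp$ and $A_2\subset D_4$. In the last case $m_1=2$ and $f=1/3$, contrary to \eqref{E:f}.
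\end{proof}

\subsection{Types $B$, $C$, $F$ and $G$}
Let $\g$ be non simply laced. Let $\cA_L$ be the span of the long $q_\alpha$, and let $q_L$ and $q_S$ be the sums of the $q_\alpha$ over the positive long and short roots. Then $q_L$ acts on $\cA_L$ by the scalar $\mu=2(k+h_L)$.

The weight $2$ part of the maximal ideal of $\cV$ is the sum of those constituents of $S^2\g$ whose Casimir eigenvalue is $4(k+h^\vee)$. From the decomposition of $S^2\g$, we see that $\cA=N_2$ except in the following cases.
\begin{enumerate}[(a)]
\item $(B_n,\frac32-n)$, $(C_n,-\frac12)$, $(F_4,-\frac52)$ and $(G_2,-\frac53)$. Here $q_L=(k+h_L)\omega$, as one checks by pairing with the $q_\beta$.
\item $(B_n,-2)$. The radical of $N_2$ is spanned by the $q_{e_i+e_j}-q_{e_i-e_j}$.
\item $(C_n,-1-\frac n2)$. The radical of $N_2$ is the zero weight space of the nontrivial constituent of $\Lambda^2\C^{2n}$.
\end{enumerate}

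\begin{lemma}\label{L:qL}
The vector $q_L$ is fixed by $G$.
\end{lemma}
\begin{proof}
This is clear in case (a). Otherwise consider the $G$-invariant functionals $(\omega,x)$ and $\operatorname{tr}_\cA o(x)$. On a long and a short $q_\alpha$, the first takes the values $k-1$ and $k-1/r$. By \eqref{E:prod}, the trace of $o(q_\alpha)$ on $N_2$ is the coefficient of $q_\alpha$ in $q_\alpha\sum_{\beta>0}q_\beta$, namely $2(k+h^\vee)$. The traces on the radical are $2n-4$ and $n-1$ in case (b), by \eqref{E:prod}, and $0$ and $1$ in case (c), by \eqref{E:spec}. In every case the two functionals are independent. Their dual vectors are fixed by $G$, hence by $W$, so they span $\C q_L+\C q_S$.
\end{proof}

As a $W_L$-module, the span of the short $q_\beta$ in $N_2$ is the sum of its invariants and of the following pairwise non-isomorphic irreducible modules $M$. We attach to them a number $\lambda$.
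\begin{itemize}
\item Type $B_n$: $M=\{p(x)=\sum_ix_iq_{e_i}\mid\sum_ix_i=0\}$, and $\lambda=2n$.
\item Type $F_4$: the three such modules for the three subsystems $B_4$, and $\lambda=8$.
\item Type $G_2$: $M=\{p(x)=\sum_ix_iq_{\beta_i}\mid\sum_ix_i=0\}$ for a short triple $\beta_1,\beta_2,\beta_3$, and $\lambda=3$.
\item Type $C_n$: the lines spanned by $d_{ij}=q_{e_i+e_j}-q_{e_i-e_j}$, and $\lambda=4$.
\end{itemize}
By \eqref{E:refl}, a long $q_\alpha$ acts on $\cA/\cA_L$ as $1-s_\alpha$. For $p\in M$,
\begin{equation}\label{E:pL}
q_Lp=\lambda p+p_L,\qquad\text{where}\quad p_L=\sum_{\alpha\in\Delta_L^+}\phi(q_\alpha,p)q_\alpha .
\end{equation}
Outside type $C$, we have $\phi(p,p_L)>0$ for nonzero $p$ with real coefficients, so $p\mapsto p_L$ is injective on $M$. In type $C_n$, and in the subsystem $C_3$ spanned by any three orthogonal long roots of $F_4$, \eqref{E:prod} gives
\begin{equation}\label{E:d}
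d_{ij}d_{jl}=d_{il}\qquad(i,j,l\text{ distinct}).
\end{equation}

\begin{proposition}\label{P:perm}
The group $G$ permutes the long $q_\alpha$.
\end{proposition}
\begin{proof}
Suppose that $e=\sigma q_\alpha$, with $\alpha$ long, is not a long $q_\beta$. By Lemma \ref{L:qL}, $\phi(e,q_L)=\mu$.

First let $\mu=0$ and $\g\ne C_n$. By Lemma \ref{L:axes}, any such $e$ is orthogonal to $\cA_L$ and fixed by $W_L$. As $\Delta_L$ is irreducible, every $\sigma q_\beta$ with $\beta$ long is then of this kind. So $\sigma\cA_L\subset\cA^{W_L}$, which is impossible by dimension.

In all other cases $\cA_L$ is $G$-stable. If $\mu\ne0$, it is the $\mu$-eigenspace of $q_L$; for $\mu=\lambda$ this uses \eqref{E:pL} and the injectivity of $p\mapsto p_L$. For $(C_n,-2)$ with $n\ge3$, it is the intersection of the kernel and the image of $q_L$, because $q_L(q_{e_i+e_j}+q_{e_i-e_j})=2(q_{2e_i}+q_{2e_j})$. For $(C_2,-2)$, it is $\C q_L$ and the two long $q_\beta$ coincide, so there is nothing more to prove. Thus $e\in\cA_L$, and $e$ has the same rank on $\cA/\cA_L$ as $1-s_\alpha$.

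In type $C_n$ with $k\ne-2$, the $q_{2e_i}/a$ are orthogonal idempotents. So $e$ is a sum of some of the $q_{2e_i}$, and $\phi(e,e)=a$ leaves one summand. We return to $(C_n,-2)$ below.

In the other types, the quotient of $\cA_L$ by its radical is the Griess algebra of $K(\g_L,k)$. Apply Proposition \ref{P:ADE} to the image $\bar e$ of $e$. Its exceptional cases give $(B_3,-5/2)$ and $(B_5,-3)$, with $e$ fixed by a subgroup $\Sym_n$ of $W_L$. Then $e$ acts on $M$ as a scalar and annihilates the invariants in $\cA/\cA_L$. This contradicts that its rank is $1$.

Hence $\bar e=\bar q_\beta$ for a long root $\beta$. Then $\cA_L$ is degenerate, and $a=\phi(e,q_\beta)\in\{0,1\}$ by Lemma \ref{L:axes}. The Gram matrix \eqref{E:form} has the eigenvalues $a+2$ and $a-1$ for $\Delta_L=A_2$. For $\Delta_L=D_n$, its eigenvalues are among $a+4(n-2)$, $a+2(n-4)$ and $a-4$ on the sums $q_{e_i+e_j}+q_{e_i-e_j}$, and $a$ on the differences. In view of (b), only $(G_2,-3/2)$, $(B_4,-2)$ and $(F_4,-2)$ remain.

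For $(G_2,-3/2)$, write $e=\sum t_iq_{\alpha_i}$ over the three positive long roots, with $\sum t_i=1$. The equation $e^2=e$ gives $t_1t_2=t_1t_3=t_2t_3$. So $e$ is some $q_{\alpha_i}$ or the $G$-fixed vector $q_L/3$, a contradiction.

For $(B_4,-2)$ and $(F_4,-2)$, let $\alpha_1=\beta,\alpha_2,\alpha_3,\alpha_4$ be orthogonal long roots. Their reflections fix $e$, so $e$ is a combination of the $q_{\alpha_i}$ and $q_L$. Pairing with $q_\beta$ and $q_L$ gives $e=\sum t_iq_{\alpha_i}$ with $\sum t_i=1$. In type $B_4$, the $q_{\alpha_i}$ coincide in pairs, and the rank condition leaves one of the two.

For $(F_4,-2)$ and $(C_n,-2)$, we now have $e=\sum t_iq_{\alpha_i}$ over at least three orthogonal long roots, and $s_ed_{ij}=(1-2t_i-2t_j)d_{ij}$. These eigenvalues are $\pm1$ and are multiplicative by \eqref{E:d}. So any three of the $t_i$ are $0,0,0$ or a permutation of $1,0,0$. Thus $e$ is some $q_{\alpha_i}$, a contradiction.
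\end{proof}

\begin{proof}[Proof of Theorem \ref{T:key}]
By Propositions \ref{P:ADE} and \ref{P:perm}, $\sigma$ permutes the long $q_\alpha$. In type $C_n$, every such permutation comes from $W$. Otherwise, the fibers of $\pm\alpha\mapsto q_\alpha$ have equal size, so we can lift $\sigma$ to a permutation of $\Delta_L/\{\pm1\}$. By \eqref{E:form}, it preserves $\ip\alpha\beta^2$. The Dynkin diagram of $\Delta_L$ is a tree, so signs can be chosen to obtain an isometry $g\in\Aut(\Delta_L)$ with $\sigma q_\alpha=q_{g\alpha}$ for simple $\alpha$. By \eqref{E:refl}, this holds for all long $\alpha$.

It remains to consider $B_4$ with $k\ne-5/2$. Here $M$ embeds in $\cA/\cA_L$. Two long $q_\alpha$ act alike on this quotient exactly when their roots lie in the same coordinate plane. So $g$ permutes these planes and lies in $\Aut(\Delta)$.
\end{proof}

\begin{proposition}\label{P:short}
Let $\g$ be non simply laced, and let $\sigma\in G$ fix $\cA_L$ pointwise. Then $\sigma|_\cA$ is induced by an element of $W_L$, except in rows {\rm(7)} and {\rm(9)}. There $\sigma|_\cA$ has at most $2$ and $4$ possible values, respectively.
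\end{proposition}
\begin{proof}
By \eqref{E:refl}, $\sigma$ commutes with $W_L$ on $\cA$. Write $\equiv$ for congruence modulo $\cA_L$. In any subsystem $B_m$ with $m\ge2$, \eqref{E:prod} gives $p(x)^2\equiv2(k-1)\sum x_i^2q_{e_i}$. So $\cA$ is generated by $\cA_L$, $q_S$ and the modules $M$, and $\sigma|_\cA$ is determined by its values on the latter. We may assume that these do not vanish in $\cA/\cA_L$.

Let $\mu=\lambda$; this does not happen in type $C$. The module $M$ occurs once in $\cA_L$, so $\sigma p=cp+c'p_L$ on $M$. Applying $q_L-\lambda$ gives $c=1$. Since $\phi(p_L,p_L)=0\ne\phi(p,p_L)$ for real $p\ne0$, we get $c'=0$.

Let $\mu\ne\lambda$. The vectors $u(p)=p+p_L/(\lambda-\mu)$ span the $\lambda$-eigenspace of $q_L$, which is nondegenerate. So $\sigma$ acts on each $u(M)$ by a sign. In type $C_n$, \eqref{E:d} shows that the sign on $d_{ij}$ is $\varepsilon_i\varepsilon_j$ for some signs $\varepsilon_i$, as for an element of $W_L$. In the other types, the sign $-1$ requires that $u(p)^2$ have no component in $M$ modulo $\cA_L$. By \eqref{E:prod}, modulo $\cA_L$ and the invariants, $u(p(x))^2$ is $\sum x_i^2q_{e_i}$ or $\sum x_i^2q_{\beta_i}$ multiplied by
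$$2(k-1)-\frac{2n}{k+n-2}=\frac{2(k-2)(k+n-1)}{k+n-2}\qquad\text{or}\qquad 2k-6-\frac6{2k+3},$$
in types $B_n$ and $G_2$, respectively. The first formula with $n=4$ applies to $F_4$. So the sign $-1$ requires row (7), row (9), or type $G_2$ with $2k^2-3k-12=0$. In row (9), the product of the three signs is $1$ by \eqref{E:d}.

Finally we exclude the case of $G_2$. Here $k$ is irrational, so $K=N$. Let $\alpha$ be a long root orthogonal to $\beta_1$, and let $Y$ be the kernel of $o(q_\alpha)$ on $K_3$. By \eqref{E:spec}, $Y$ is the weight $3$ part of the commutant of $\h$ and $E_{\pm\alpha}$. It is stable under $\sigma$ and under $o(u)$, where
$$u=u(p(2,-1,-1))=3q_{\beta_1}-q_S+(3q_\alpha-q_L)/(2k+3).$$
If $\sigma u=-u$, then $\operatorname{tr}_Yo(u)=0$.

Under the two commuting copies of $sl_2$, the rest of $\g$ is $\C^2\otimes\C^4$. So the tops contributing to $Y$ are $\C$, $\Lambda^2\C^4$ and $\C^4\otimes\C^4$, in weights $0$, $2$ and $3$. In \eqref{E:spec} for $\beta_1$, they give $(j,m)=(0,3)$ and $(2,1)$ twice each, and $(j,0)$ for $j=0,1,2,3$. Hence $\dim Y=8$ and $\operatorname{tr}_Yo(q_{\beta_1})=8k+16$.

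Now use the filtration for $\g_L=sl_3$. Two vectors of $Y$ come from each of the following: depth $3$ over the vacuum, depth $1$ over an adjoint top, adjoint tops of weight $3$, and trivial tops of weight $3$. The eigenvalues of $o(q_L)$ on them are $3(k+3)$, $k+6$, $3$ and $0$. So $\operatorname{tr}_Yo(q_L)=8k+36$. As $o(q_L+q_S)=3(k+4)$ on $Y$, we obtain $\operatorname{tr}_Yo(u)=8(2k^2-k-9)/(2k+3)$. This is nonzero when $2k^2-3k-12=0$.
\end{proof}

\section{The weight three subspace}

In this section the rank is at least $2$. We determine the group $H$.

\subsection{Relations among the vectors $w_\alpha$}

\begin{lemma}\label{L:w}
Let $\alpha,\beta,\gamma$ be a triple with $\alpha$ long.
\begin{enumerate}[{\rm(1)}]
\item $o(q_\beta+q_\gamma)w_\alpha=3w_\alpha$ and $o(q_\beta)w_\alpha+o(q_\alpha)w_\beta=w_\alpha+w_\beta+w_\gamma$. Hence
\begin{equation}\label{E:w}
w_\alpha=(2-o(q_\alpha))(w_\beta+w_\gamma).
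\end{equation}
\item The vector $v=o(q_\alpha)(w_\gamma-w_\beta)$ equals $(w_\alpha)_{(1)}(q_\beta-q_\gamma)$, and $o(q_\alpha)v=(k+4)v$.
\item There is $\nu\ne0$ such that $(w_\alpha,w_\alpha)=2(3k+4)\nu$ and $(w_\alpha,w_\delta)=\nu\ip\alpha\delta$ for all roots $\delta\ne\pm\alpha$. In particular, $w_\alpha\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\ell$ be a test functional of weight $3$. By Lemma \ref{L:good}, at $(z_1,z_2,z_3)=(1,0,0)$ the three partial derivatives of $P$ are $3c_\alpha$, $-b_{\alpha\beta}$ and $-b_{\alpha\gamma}$. Their sum is $0$. The value of $P(x,x)$ gives $b_{\alpha\beta}+b_{\beta\alpha}=c_\alpha+c_\beta+c_\gamma$. So the first two identities hold modulo the subalgebra generated by $N_2$. They hold exactly, since $\theta$ negates both sides.

(2) By (1), $v=o(q_\beta-q_\gamma)w_\alpha$. Skew-symmetry gives the first claim, because $(w_\alpha)_{(2)}K_2=0$ by parity and $K_1=0$. The second follows from $q_\alpha(q_\beta-q_\gamma)=2(q_\beta-q_\gamma)$ and $[o(q_\alpha),(w_\alpha)_{(1)}]=(k+2)(w_\alpha)_{(1)}$.

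(3) Lemma \ref{L:data} (1) gives the norm, with $\nu=\pm(k-1)(k-2)/(6k)$. We have $o(q_\alpha)w_\alpha=3(k+2)w_\alpha$, and $(w_\alpha,w_\beta)=(w_\alpha,w_\gamma)$ by applying $s_\alpha$. Pairing \eqref{E:w} with $w_\alpha$ gives $(w_\alpha,w_\beta)=-\nu$ for generic $k$, hence for all $k$. If $\delta\in\alpha^\perp$, the two copies of $sl_2$ commute, and the pairing is $0$.
\end{proof}

\begin{lemma}\label{L:inj}
Let $(\g,k)\ne(A_2,-3/2)$. If $\varphi(g)$ fixes $q_\alpha$ and $w_\alpha$ for all long $\alpha$, then $g=1$.
\end{lemma}
\begin{proof}
Let $\alpha$ be long and $\beta=g\alpha\ne\alpha$. As $w_\alpha\ne0$, we have $\beta\ne-\alpha$. Then \eqref{E:form} and Lemma \ref{L:w} (3) give $2(k+2)=\ip\alpha\beta^2$ and $2(3k+4)=\ip\alpha\beta$. So $k=-3/2$ and $\ip\alpha\beta=-1$. Outside type $A_2$, some root is orthogonal to exactly one of $\alpha$ and $\beta$, which contradicts $q_\alpha=q_\beta$.
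\end{proof}

\subsection{Characterization of the vectors $w_\alpha$}

\begin{lemma}\label{L:line}
Let $\sigma\in H$ and $\alpha\in\Delta$. Then $\sigma w_\alpha\in\C w_\alpha$ in each of the following cases:
\begin{enumerate}[{\rm(i)}]
\item $\alpha$ is long and $k\ne-1,-2,-4/3$;
\item $\alpha$ is short and $k+|\alpha|^2$ is a negative real number;
\item $\alpha$ is long, $k=-1$, and $\g$ is not of type $A$ or $G_2$;
\item $\g$ is simply laced and $k=-4/3$.
\end{enumerate}
If $k=-2$ and $\g$ has type $A_2$, $A_3$, $D_n$ or $E_n$, then $\sigma w_\alpha=w_{\alpha'}$ for a root $\alpha'$ with $q_{\alpha'}=q_\alpha$.
\end{lemma}
\begin{proof}
The operator $o(q_\alpha)$ acts on $\C w_\alpha+\C L(-1)q_\alpha$ by $3(k+|\alpha|^2)$. Its eigenvalues on the quotient of $N_3$ by this space are given by \eqref{E:spec} with $\lambda=0$ and $m\le2$. This proves (ii), since $\sigma w_\alpha$ is quasi-primary. If $\alpha$ is long, the other root vectors have spin at most $1/2$. Neutral highest weight vectors then occur only for $(j,m)=(0,0),(1,0),(1,1)$, with eigenvalues $0,2,k+4$. This proves (i).

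In the remaining cases, $\alpha$ is long and $\g\ne G_2$. Let $Y_\alpha$ be the space of all $y\in K_3$ that are orthogonal to the subalgebra generated by $K_2$ and satisfy
$$o(q_\alpha)y=3(k+2)y,\qquad o(q_\delta)y=0\quad(\delta\in\alpha^\perp).$$
It is $H$-stable and contains $w_\alpha$. Each $y\in Y_\alpha$ gives a test functional of weight $3$, with $c_\beta=(y,w_\beta)$.

The numbers $c_\beta$ determine $y$. Indeed, suppose that they all vanish. Every triple contains a good pair $\beta,\delta$ with $\delta\in\alpha^\perp\cup\{\pm\alpha\}$, and $b_{\beta\delta}$ is a multiple of $c_\beta$. Lemma \ref{L:good} and the value of $P(x,x)$ then give $P=0$. So $y=0$.

Let $\Gamma=\{\beta\mid\ip\alpha\beta=-1\}$ and put $\beta^*=-\alpha-\beta$. Join two elements of $\Gamma$ if their difference is a root. This graph is connected, except in type $A$, where it has two components exchanged by $*$. From \eqref{E:w} we get
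\begin{equation}\label{E:c}
c_\alpha=-(3k+4)(c_\beta+c_{\beta^*})\quad(\beta\in\Gamma),\qquad c_\delta=2(c_\beta-c_{\beta+\delta})\quad(\delta\in\alpha^\perp\text{ long},\ \beta+\delta\in\Delta).
\end{equation}

Let $k\ne-2$. For $\delta\in\alpha^\perp$ we have $o(q_\alpha)w_\delta=0$, so $c_\delta=0$. Put $x_\beta=q_\beta-q_{\beta^*}$ and
$$f(\beta)=(y,(w_\alpha)_{(1)}x_\beta)=3(k+2)(c_{\beta^*}-c_\beta).$$
In case (iv), $f=0$ by Lemma \ref{L:w} (2), since $k+4\ne3(k+2)$. By \eqref{E:c}, $c_\alpha=0$ and $c$ is constant on $\Gamma$. So $\dim Y_\alpha=1$. In case (iii), $o(q_\delta)$ commutes with $(w_\alpha)_{(1)}$ for $\delta\in\alpha^\perp$, and $q_\delta x_\beta=\sum_\pm n_{\beta,\pm\delta}(x_\beta-x_{\beta\pm\delta})$. Hence $f$ is harmonic on the connected graph $\Gamma$, with positive weights, so it is constant. As $f(\beta^*)=-f(\beta)$, it is zero. Thus $c_\beta=-c_\alpha/2$ on $\Gamma$, and $\dim Y_\alpha=1$.

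Let $k=-2$. Applying \eqref{E:c} to the triples in $\alpha^\perp$ shows that $c$ vanishes on each component of $\alpha^\perp$ of rank at least $2$. So $y$ is determined by the values of $c$ on the components of type $A_1$ and at one point of each component of $\Gamma$. Therefore
$$\dim Y_\alpha\le1,\ 2,\ 4,\ 2,\ 3\qquad\text{in types}\qquad E_n,\ D_n\ (n\ge5),\ D_4,\ A_2,\ A_3 .$$
In types $E$ and $D$, there are exactly this many positive roots $\alpha_i$ with $q_{\alpha_i}=q_\alpha$, by \eqref{E:form}. The $w_{\alpha_i}$ commute and form an orthogonal basis of $Y_\alpha$.

For $A_2$ and $A_3$, embed the root system in $D_4$, with $\alpha=\alpha_1$. By Lemma \ref{L:w} (2), the vector $y_0=(2-o(q_\alpha))(w_\beta-w_{\beta^*})$ lies in $Y_\alpha$, both for $\g$ and for $D_4$. By Lemma \ref{L:w} (3), its image in $K(D_4,-2)$ is $\pm w_{\alpha_2}\pm w_{\alpha_3}\pm w_{\alpha_4}$. The embedding preserves the form. So $Y_\alpha$ has an orthogonal basis consisting of the $w_{\alpha_i}$ that belong to $\g$, and of one more vector whose image is a signed sum of the other three or two.

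In all these cases, Lemma \ref{L:data} (3) shows that the forms $(y,y)$ and $(y_{(1)}y,y_{(1)}y)$ on $Y_\alpha$ are nonzero multiples of $\sum m_it_i^2$ and $\sum m_it_i^4$. Here the $t_i$ are the coordinates, $m_i=1$ for the $w_{\alpha_i}$, and $m_i=3$ or $2$ for the extra vector. A linear map preserving the quartic form is monomial, as its Hessian shows. If it preserves both forms, it permutes the $\pm w_{\alpha_i}$.
\end{proof}

\subsection{Automorphisms acting trivially on the Griess algebra}

\begin{proposition}\label{P:H}
Assume that $(\g,k)$ is not $(A_2,-3/2)$ and is not in rows {\rm(4)} or {\rm(5)}. Then $H\subset\im\varphi$, except in row {\rm(8)}, where $|H|\le2^n$.
\end{proposition}
\begin{proof}
Let $\sigma\in H$. Suppose that $\Delta_L$ is irreducible and $\sigma w_\alpha=\varepsilon_\alpha w_\alpha$ for all long $\alpha$. Lemma \ref{L:w} (3) gives $\varepsilon_\alpha\varepsilon_\beta=1$ for any two members of a long triple. So the $\varepsilon_\alpha$ all equal the same sign, and $\sigma$ or $\theta\sigma$ fixes every long $w_\alpha$.

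\emph{Simply laced types.} If $k\ne-2$, this remark applies by Lemma \ref{L:line}, and Proposition \ref{P:genADE} gives $\sigma\in\{1,\theta\}$. If $k=-2$, then $\sigma$ permutes the $w_\alpha$, which are distinct. By Lemma \ref{L:w} (3), this permutation of $\Delta$ preserves inner products, so it extends to some $g\in\Aut(\Delta)$ \cite[Lemma 2.3]{LLS}. Also $q_{g\alpha}=q_\alpha$. Hence $\sigma=\varphi(g)$ by Proposition \ref{P:genADE}.

\emph{Non simply laced types with $k\notin\{-2,-3/2,-4/3\}$ and $(\g,k)\ne(G_2,-1)$.} By Lemma \ref{L:line} and Lemma \ref{L:w} (3), $\sigma w_\alpha=\pm w_\alpha$ for long $\alpha$. By Lemma \ref{L:sl2} and Proposition \ref{P:ext} (2), these signs determine $\sigma$. So $H=\{1,\theta\}$ outside type $C_n$, and $|H|\le2^n$ in type $C_n$.

In type $C_n$, choose $g\in W_L$ such that $\sigma'=\varphi(g)\sigma$ fixes all long $w_\alpha$. If $\sigma'\in H$, then $\sigma'=1$. Otherwise $k\ne-1/2$ and, say, $\sigma'd_{12}=-d_{12}$. Put $\beta=e_1+e_2$. The extension $\hat\sigma'$ of Proposition \ref{P:ext} (1) preserves $V(2\beta)_2$, so $o(d_{12})$ has trace $0$ there. This space has the basis $E_\beta(-1)^2\one$, $E_{2e_1}(-1)E_{2e_2}(-1)\one$. In \eqref{E:spec} it has $(j,m)=(0,2),(2,0)$ for $\beta$, and $(0,0),(2,0)$ for $e_1-e_2$. The trace is therefore $2(k+1)(k-2)/k$, and $k=-1$.

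\emph{The other non simply laced cases.} Now $\kappa=rk\le-8/3$. By Lemmas \ref{L:line} (ii) and \ref{L:data} (1), $\sigma w_\beta=\varepsilon_\beta w_\beta$ with $\varepsilon_\beta=\pm1$ for every short $\beta$. By Lemma \ref{L:sl2}, an element of $H$ which fixes $w_\beta$ fixes $\Psi_\beta$. The short roots generate $\Delta$, so by Lemma \ref{L:res} it suffices to make all signs equal.

In a triple of short roots, two of the signs agree. Lemma \ref{L:res} (1), applied to the fixed subalgebra of $\sigma$ or $\theta\sigma$, shows that the third agrees with them. This settles $C_n$ with $n\ge3$, $F_4$ and $G_2$. For $B_n$ and $C_2$ at $k=-2$, the reflections in short roots lie in $H$ and realize all choices of signs. For these types at $k=-3/2$ or $-4/3$, take a triple $\alpha,\beta,\gamma$ with $\alpha$ long and $\beta,\gamma$ short. If $\varepsilon_\beta\ne\varepsilon_\gamma$, then \eqref{E:w} gives $\sigma w_\alpha=\pm(2-o(q_\alpha))(w_\beta-w_\gamma)$. By Lemma \ref{L:w} (2), this vector is annihilated by $o(q_\alpha)(o(q_\alpha)-k-4)$. But it is a nonzero eigenvector with eigenvalue $3(k+2)\ne0,k+4$. So all signs agree.
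\end{proof}

\section{Automorphism groups of parafermion vertex operator algebras}

We first treat the cases in which the Griess algebra is one-dimensional.

\begin{lemma}\label{L:small}
If $\g=sl_2$, or if $(\g,k)=(A_2,-3/2)$, then $\varphi$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $\g=sl_2$ and $\sigma\in G$. If $k\ne-4/3$, then $(w,w)\ne0$ and $\sigma w=\pm w$. For $k\ne-3/2,-4/3$, the algebra $K$ is generated by $q$ and $w$, by Lemmas \ref{L:res} and \ref{L:sl2}. For $k=-3/2$ we need the further generator $X$ of Lemma \ref{L:data} (4). It spans $U_4^\perp$, and $X_{(3)}X\equiv-3X$ forces $\sigma X=X$. For $k=-4/3$, we have $w=0$ in $K$, and $K$ is generated by $q$ and $X_5^1$. The latter spans the quasi-primary space of weight $5$, has nonzero norm by Lemma \ref{L:data} (2), and is negated by $\theta$. In all cases $G=\{1,\theta\}$ with $\theta\ne1$.

Let $(\g,k)=(A_2,-3/2)$, and let $\alpha,\beta,\gamma$ be a triple. By \eqref{E:form}, $q_\alpha=q_\beta=q_\gamma$. Lemma \ref{L:w} (1) then gives $w_\alpha=w_\beta=w_\gamma$. By Lemma \ref{L:good}, this vector $w$ spans the quasi-primary space of weight $3$. So $G$ acts on it by signs and preserves the subalgebra $U$ generated by $\omega$ and $w$.

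By Proposition \ref{P:genADE} (2), the complement $U_4^\perp$ is spanned by the vectors $X_\alpha,X_\beta,X_\gamma$ of Lemma \ref{L:data} (4). Their sum is $0$, and together with $U$ they generate $K$. They are nonzero and are permuted by $W$, so $U_4^\perp$ is a plane. Project the product $x_{(3)}y$ to this plane. The resulting algebra has $X_\alpha^2=-3X_\alpha$, and likewise for $\beta$ and $\gamma$, so it has exactly three nonzero idempotents. Thus $G$ embeds in $\{\pm1\}\times\Sym_3$, and $\Aut(\Delta)$ maps isomorphically onto this group.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{T:main}
Let $\g$ be a simple Lie algebra and let $k\in\C\setminus\{0,1,2,-h^\vee\}$. If $(\g,k)$ is not in the table of Theorem \ref{T:intro1}, then $\varphi:\Aut(\Delta)\to\Aut(K(\g,k))$ is an isomorphism. Otherwise $\Aut(K(\g,k))$ is the group given in the table.
\end{theorem}
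\begin{proof}
By Lemma \ref{L:small}, we may assume that the rank is at least $2$ and that $(\g,k)\ne(A_2,-3/2)$. Then $\varphi$ is injective by Lemma \ref{L:inj}.

Suppose that $(\g,k)$ is not in the table. Theorem \ref{T:key} and Proposition \ref{P:short} give $G=H\cdot\im\varphi$, and Proposition \ref{P:H} gives $H\subset\im\varphi$. So $\varphi$ is surjective. Rows (1)--(6) follow from this by Proposition \ref{P:iso}.

In rows (7) and (9), the same results bound the index of $\im\varphi$ in $G$ by $2$ and $4$. In row (8), we have $G=H\cdot\im\varphi$, $|H|\le2^n$ and $\theta\in H\cap\im\varphi$, so the index is at most $2^{n-1}$. In each row the bound is the order of the group $F$ of Proposition \ref{P:fold}. By Lemma \ref{L:inj}, $F\cap\im\varphi=1$. Hence $G=F\rtimes\im\varphi$.
\end{proof}

Recall that $k$ is \emph{admissible} if $k+h^\vee=p/q$ with coprime positive integers $p,q$ such that $p\ge h^\vee$ when $q$ is prime to $r$, and $p$ is at least the Coxeter number otherwise. Negative integers are not admissible, nor is the level in row (1), while the level in row (6) is. Adding the results of \cite{LLS,LSY} for $k=1,2$, we obtain the following.

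\begin{corollary}\label{C:adm}
For every simple Lie algebra $\g$ and every $k\in\C\setminus\{0,-h^\vee\}$, the group $\Aut(K(\g,k))$ is finite. It is larger than $\im\varphi$ exactly for $(E_8,2)$ and for the pairs in the table. At admissible levels, this happens only for $(E_8,2)$ and $(B_4,-5/2)$.
\end{corollary}

\end{document}
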